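# Degrees of Freedom of Gaussian Broadcast Channels with Feedback and Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user Gaussian broadcast channel (BC) with noiseless feedback and correlated noises. Its pre-log was known for a single transmit antenna when the noise covariance has rank one or full rank, and for some specially constructed covariances. We determine the degrees of freedom (DoF) region for almost all gains, with any noise rank, any number of transmit antennas, and any power exponents. For one transmit antenna and an arbitrary covariance $\Sigma$, the pre-log is $\max_S |S|/\operatorname{rank}\Sigma_S$ under an explicit condition that almost all gains satisfy. We first reduce the channel to a linear BC over a field, whose gains may be replaced by their conjugates. We then transpose it into a multiple access channel (MAC) with interference constraints, for which we construct optimal codes. Linear-feedback codes are shown to miss the optimal pre-log by an unbounded factor.

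**Index Terms.** Broadcast channel, correlated noise, degrees of freedom, duality, feedback, interference alignment.

## I. Introduction

Receivers exposed to the same external interferers have correlated noises. Without feedback, this correlation has no effect on the capacity region. With feedback, the transmitter learns the past noise, and a single description of it can help many receivers. This paper determines how much can be gained in this way at high power.

### A. System Model and Problem Formulation

A transmitter with $M$ antennas sends independent messages to $K$ single-antenna receivers. The outputs at time $t$ are

$$Y_t=HX_t+V\xi_t, \tag{1}$$

where $H\in\mathbb R^{K\times M}$, and $V\in\mathbb R^{K\times r}$ has rank $r\ge1$. Both matrices are constant and known to all terminals. The input $X_t$ may depend on the messages and on $Y_1,\dots,Y_{t-1}$. Receiver $k$ observes only the $k$th entry of each $Y_t$.

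Antenna $j$ has average power at most $P^{a_j}$. The $\xi_t$ are i.i.d. centered Gaussian vectors whose covariance lies between two positive constant multiples of $\operatorname{diag}(P^{b_1},\dots,P^{b_r})$. We order the exponents as $a_1\ge\dots\ge a_M$ and $b_1\ge\dots\ge b_r$. The *fixed-noise case* is the usual one: all $a_j=1$, all $b_i=0$, and the covariance $\Sigma$ of $V\xi_t$ does not depend on $P$.

The DoF region $\mathcal D$ is the closure of the set of $d\ge0$ for which rates $R_k\ge\frac{d_k}{2}\log P-o(\log P)$ are achievable. The pre-log is the limit of $C_{\rm sum}(P)/(\frac12\log P)$, where $C_{\rm sum}$ is the sum capacity.

**Problem 1 (Main Problem).** Determine $\mathcal D$ and the pre-log.

**Remark 1.** Unequal $a_j$ cover the cognitive radio constraints of [1]. Suppose that $E\|X\|^2\le P$ and $E(g_i^TX)^2\le P^{c_i}$, with linearly independent $g_i$ and $c_i\le1$. Taking the $g_i^TX$ among the input coordinates gives the above form, up to constant factors in power.

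### B. Related Work

Feedback codes for the Gaussian BC go back to [2]–[4]. For $M=1$, Wigger and Gastpar [5] found that fully correlated noises can give pre-log two. Gastpar, Lapidoth, Steinberg and Wigger [6] determined the high-power sum capacity for two users. For $K$ users and rank-one noise, they showed that the pre-log is the number of distinct ratios $v_k/h_k$.

Ardestanizadeh, Minero and Franceschetti [7] proved that the pre-log is at most $K-r+1$. For each $r$ they constructed a covariance attaining this bound on the complex channel. To our knowledge, the pre-log for a general covariance with $2\le r<K$ has remained open, as has the DoF region.

Our starting point is the duality of Zhang, Xin and Liang [1] (see also [10]). When a channel is transposed, linear constraints on the input covariance and the noise covariance exchange roles. They use it to turn interference constraints into correlated noise. We use it in the opposite direction. For linear-feedback codes, BC-MAC duality was proved in [8], and in [9] for two users with correlated noises. Proposition 6 shows that such codes cannot solve Problem 1.

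We borrow several other ideas. Retransmitting common noise is due to Dueck [11]. Alphabets made of monomials come from interference alignment [12], [13], and explicit arithmetic conditions on the gains appear in [14], [15]. Coding across matched channel states is the principle of ergodic alignment [16]. Here the channel is constant, and conjugate gains take the place of those states.

### C. Contribution

1. For almost every $(H,V)$, we prove that $\mathcal D$ is the cut-set region (Proposition 3). In the fixed-noise case the pre-log is $K\min\{1,M/r\}$.
2. For $M=1$, every $\Sigma$ with positive diagonal, and almost every gain vector, we determine $\mathcal D$. The pre-log is $\max_S|S|/\operatorname{rank}\Sigma_S$ (Proposition 4).
3. For $M=1$ and nonsingular $\Sigma$, we find the sum capacity to within $o(1)$ for every $K$ (Proposition 5).
4. We bound the pre-log of linear-feedback codes (Proposition 6). At equal signal-to-noise ratios they achieve at most $2$, while the true pre-log can be $K/r$.

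The exceptional gains in items 1 and 2 are described explicitly. We do not determine $\mathcal D$ for them.

### D. Organization and Notation

Section II states the reduction and proves the duality. Section III constructs codes for the dual MAC, and Section IV proves the reduction. Section V gives the main results, Section VI gives examples, and Section VII concludes.

We write $[K]=\{1,\dots,K\}$ and $[x]^+=\max(x,0)$. For $S\subseteq[K]$, $H_S$ and $V_S$ consist of the rows in $S$, and $\Sigma_S$ is the principal submatrix.

## II. Reduction and Duality

We split the signal range into layers, treat each layer as a linear channel over a field, and then transpose the result.

### A. A Layered BC over a Field

Fix $\eta>0$, an integer $n$, and $u_0>\max(a_1,b_1)$. Let $u_\ell=u_0-\ell\eta$. Layer $\ell\in[n]$ lies between the powers $P^{u_\ell}$ and $P^{u_{\ell-1}}$. The numbers of antennas and noise components that reach it are

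$$\mu_\ell=\#\{j:a_j>u_{\ell-1}\},\qquad \rho_\ell=\#\{i:b_i\ge u_\ell\}.$$

Note that $\rho_\ell$ is nondecreasing and $\rho_0=0$.

**Definition 1.** A *layered channel* consists of a finitely generated extension field $\mathbb F$ of $\mathbb Q$ and matrices $H_\ell\in\mathbb F^{K\times\nu_\ell}$, $V_\ell\in\mathbb F^{K\times\rho_\ell}$, with $\nu_\ell\le\mu_\ell$. For each $\ell$, the field generated by the entries of $H_\ell$ and $V_\ell$ must have an embedding $\sigma_\ell$ into $\mathbb R$ that sends $H_\ell$ to the first $\nu_\ell$ columns of $H$ and $V_\ell$ to the first $\rho_\ell$ columns of $V$.

The embeddings of different layers need not agree.

**Problem 2 (Layered BC).** Let $\theta=(\theta_1,\dots,\theta_K)$ with $\theta_k\in\mathbb F^{D_k}$, and let

$$y_\ell=H_\ell x_\ell+V_\ell w_\ell,\qquad w_\ell\in\mathbb F^{\rho_\ell}.$$

Choose each $x_\ell$ as a linear function of $\theta,w_{\ell+1},\dots,w_n$, so that a fixed linear function of $y_{1,k},\dots,y_{n,k}$ equals $\theta_k$, for every $k$, $\theta$ and $w_1,\dots,w_n$.

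**Proposition 1.** Suppose that $a_1>b_1$ and the first column of $H$ has no zero entry. If Problem 2 is solvable for some layered channel, then $\eta(D_1,\dots,D_K)\in\mathcal D$.

The proof is given in Section IV.

### B. Feedback BC-MAC Duality

In the dual MAC, user $k$ holds $m_k\in\mathbb F^{D_k}$. Write $m=(m_1,\dots,m_K)$. A matrix $C$ with $K$ rows is *local* if the $k$th entry of $Cm$ depends only on $m_k$.

**Problem 3 (Dual MAC).** Find local matrices $C_1,\dots,C_n$ such that the following hold for all $m$.

- **(C1)** For each $\ell$, if $H_{\ell'}^TC_{\ell'}m=0$ for all $\ell'<\ell$, then $V_\ell^TC_\ell m=0$.
- **(C2)** If $H_\ell^TC_\ell m=0$ for all $\ell$, then $m=0$.

**Proposition 2.** For a given layered channel and $(D_k)$, Problem 2 is solvable if and only if Problem 3 is.

*Proof.* The encoders in Problem 2 have the form $x_\ell=G_\ell\theta-\sum_{\ell'>\ell}F_{\ell\ell'}w_{\ell'}$. The decoders together have the form $\sum_\ell C_\ell^Ty_\ell$ with local $C_\ell$. Comparing coefficients, this sum is identically $\theta$ exactly when

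$$C_\ell^TV_\ell=\sum_{\ell'<\ell}C_{\ell'}^TH_{\ell'}F_{\ell'\ell}\quad\text{for all }\ell,\qquad \sum_\ell C_\ell^TH_\ell G_\ell=I .$$

The first equation has a solution exactly when the columns of $C_\ell^TV_\ell$ lie in the span of the columns of the $C_{\ell'}^TH_{\ell'}$, $\ell'<\ell$. The second has one exactly when the columns of all the $C_\ell^TH_\ell$ span the whole space. Taking annihilators gives (C1) and (C2). ∎

**Remark 2.** Each noise component of the BC has become a protected receiver, like a primary user in [1]. Condition (C1) says that the interference at these receivers is a function of earlier MAC outputs, so the users can cancel it using feedback. Condition (C2) says that the MAC receiver can decode.

## III. Dual MAC Coding Problem

Throughout this section the users are numbered so that $D_1\ge\dots\ge D_K$.

**Lemma 1.** Suppose that the entries of $H$ and $V$ are algebraically independent over $\mathbb Q$, and that

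$$\sum_{k\in S}D_k\le\sum_{\ell=1}^n\min\{\mu_\ell,[\,|S|-\rho_\ell\,]^+\}\qquad\text{for all }S\subseteq[K]. \tag{2}$$

Then Problem 3 is solvable for some layered channel.

*Proof.* We first find sets $I_\ell\subseteq[K]\setminus[\rho_\ell]$ with $|I_\ell|\le\mu_\ell$, such that each $i\in[K]$ lies in exactly $D_i$ of them. Form a flow network with capacity $D_i$ from the source to $i$, capacity one from $i$ to $\ell$ when $i>\rho_\ell$, and capacity $\mu_\ell$ from $\ell$ to the sink. Its minimum cut is

$$\min_S\Big(\sum_{i\notin S}D_i+\sum_\ell\min\{\mu_\ell,|S\setminus[\rho_\ell]|\}\Big).$$

By (2), this is at least $\sum_iD_i$. An integral maximum flow gives the sets.

Let $g_1,\dots,g_K$ be the columns of a $K\times K$ matrix of indeterminates, and let $\mathbb F$ be the field they generate. Put

$$V_\ell=[g_1\ \cdots\ g_{\rho_\ell}],\qquad H_\ell=[g_i]_{i\in I_\ell}.$$

Within one layer all entries are distinct indeterminates, so Definition 1 holds. Regard $m_k$ as a polynomial $m_k(z)$ of degree less than $D_k$, and let $C_\ell m=m(\ell)$.

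Fix $\rho\le K$, and suppose that $g_i^Tm(\ell)=0$ whenever $i\le\rho$ and $i\in I_\ell$. Assume $m\ne0$. Let $e$ be the largest degree of an $m_k$, and let $s=\#\{k:D_k>e\}$. For $i\le\min(s,\rho)$, the polynomial $g_i^Tm(z)$ has degree at most $e$ and has $D_i>e$ zeros. It therefore vanishes identically.

The coefficient of $z^e$ in $m(z)$ is a nonzero vector supported on $[s]$. Since the leading $s\times s$ minor of $[g_1\cdots g_K]$ is nonzero, this vector cannot be annihilated by all of $g_1,\dots,g_s$. Hence $s>\rho$. So, whether or not $m=0$, we have $g_i^Tm(z)\equiv0$ for every $i\le\rho$.

If $i\le\rho_\ell$ and $i\in I_{\ell'}$, then $\rho_{\ell'}<\rho_\ell$, so $\ell'<\ell$. Thus $\rho=\rho_\ell$ gives (C1). For $\rho=K$ the inequality $s>\rho$ is impossible, which gives (C2). ∎

With one antenna, we can keep an arbitrary $V$ fixed and conjugate only the gain vector $h=H$.

**Lemma 2.** If $h_1,\dots,h_K$ are linearly independent over a subfield $\mathbb F_0$ of $\mathbb R$, then there are automorphisms $\pi_1,\dots,\pi_K$ of $\mathbb C$ fixing $\mathbb F_0$ such that $\pi_1(h),\dots,\pi_K(h)$ span $\mathbb C^K$.

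*Proof.* Let $U$ be the space of all $c\in\mathbb C^K$ with $c^T\pi(h)=0$ for every $\pi\in\operatorname{Aut}(\mathbb C/\mathbb F_0)$. It is stable under this group. If $U\neq0$, choose a nonzero $c\in U$ of minimal support with one entry equal to $1$. Each $\pi(c)-c$ has smaller support and so is zero. The fixed field of the group is $\mathbb F_0$, so $c\in\mathbb F_0^K$. Then $c^Th=0$ contradicts the hypothesis. ∎

Now consider the fixed-noise case, and let $\mathbb F_0$ be the field generated by the entries of $\Sigma$. After a change of coordinates in $\xi_t$, we may take $V$ to have entries in $\mathbb F_0$ and to be in column echelon form. That is, there are rows $k_1<\dots<k_r$ such that column $v_i$ is zero above row $k_i$ and nonzero in row $k_i$.

**Lemma 3.** Let $M=1$, and let $h_1,\dots,h_K$ be linearly independent over $\mathbb F_0$. If $\sum_iD_{k_i}\le[1/\eta-2]^+$ and $n$ is large enough, then Problem 3 is solvable for some layered channel.

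*Proof.* Let $\mathbb F\subset\mathbb C$ be generated by $\mathbb F_0$, $h$, and the $\pi_j(h)$ of Lemma 2. Let $m^{(e)}\in\mathbb F^K$ list the $e$th symbols of all users, with entry zero when $e>D_k$.

At least $1/\eta-2$ layers have $(\mu_\ell,\rho_\ell)=(1,0)$. Assign one to each pair $(i,e)$ with $e\le D_{k_i}$. In that layer take $H_\ell=h$, and let user $k$ send $(v_{ki}/h_k)m^{(e)}_k$. The output is $v_i^Tm^{(e)}$. For $e>D_{k_i}$, this quantity is automatically zero, by the echelon form and the ordering of the $D_k$. These layers therefore determine every $V^Tm^{(e)}$.

Later layers with $(\mu_\ell,\rho_\ell)=(1,r)$ are available in any number. Assign one to each $(j,e)\in[K]\times[D_1]$. In that layer take $H_\ell=\pi_j(h)$, $V_\ell=V$, $\sigma_\ell=\pi_j^{-1}$ and $C_\ell m=m^{(e)}$. Leave all other layers idle, with $\nu_\ell=0$, $C_\ell=0$ and $\sigma_\ell$ the identity. Then (C1) follows from the preceding paragraph, and (C2) follows from Lemma 2. ∎

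## IV. Field-to-Real Signal Mapping

The noise in (1) has no algebraic structure. However, once the transmitter has observed it, the noise can be written as a sum of structured digits and shifts that are cheap to describe. The next two lemmas provide the alphabets for this. They are proved in Appendices A and B.

**Lemma 4.** Given finitely many linear forms over $\mathbb F$ and $\epsilon\in(0,\frac12)$, there are finite sets $\mathcal A\subseteq\mathcal B\subset\mathbb F$ with $0\in\mathcal A$, $|\mathcal A|\ge2$ and $|\mathcal B-\mathcal B|\le|\mathcal A|^{1+\epsilon}$, such that each form takes values in $\mathcal B$ when its variables lie in $\mathcal A$.

For such sets, put

$$\delta=P^{-\eta/2},\qquad E=\Big\lfloor\frac{\log(1/\delta)}{(1+2\epsilon)\log|\mathcal A|}\Big\rfloor .$$

**Lemma 5.** For large $P$ and each $\ell$, there are an additive map $J_\ell:\mathbb F^E\to\mathbb R$ and a set $\mathcal T_\ell\subset\mathbb R$ with $|\mathcal T_\ell|\le\delta^{-2\epsilon}$ such that:

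- **(a)** $J_\ell(gx)=\sigma_\ell(g)J_\ell(x)$ for each entry $g$ of $H_\ell$ or $V_\ell$.
- **(b)** $|J_\ell|\le1$ on $\mathcal B^E$, and distinct points of $\mathcal B^E$ have images at least $\delta^{1-\epsilon/2}$ apart.
- **(c)** Every point of $[-1,1]$ is within $\delta$ of $J_\ell(w)+\tau$ for some $w\in\mathcal A^E$ and $\tau\in\mathcal T_\ell$.

*Proof of Proposition 1.* Take a solution of Problem 2. The entries of $x_\ell$, $y_\ell$ and $V_\ell w_\ell$ are linear forms in $\theta,w_1,\dots,w_n$. Apply Lemma 4 to these forms, and run $E$ copies of the solution coordinatewise. Message and noise symbols will lie in $\mathcal A^E$, so inputs and outputs lie in $\mathcal B^E$. Let $A_\ell=P^{u_\ell/2}$, so that $A_\ell=\delta A_{\ell-1}$.

*1) Noise digits.* After each channel use, the transmitter computes $\xi$ from the feedback, since $V$ has rank $r$. Call the use *good* if $|\xi_i|\le A_\ell$ whenever $i>\rho_\ell$ and $0\le\ell\le n$. Since $i>\rho_\ell$ means $b_i<u_\ell$, a use is good with probability $1-o(1)$.

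For a good use, put $\zeta_{\ell,i}=\xi_i$ when $i>\rho_\ell$. When $i\le\rho_\ell$, apply (c) to $\zeta_{\ell-1,i}/A_{\ell-1}$ and write

$$\zeta_{\ell-1,i}=A_{\ell-1}\big(J_\ell(w_{\ell,i})+\tau_{\ell,i}\big)+\zeta_{\ell,i}.$$

By induction, $|\zeta_{\ell,i}|\le A_\ell$ for all $\ell$ and $i$. For a bad use, take zero digits and arbitrary shifts.

*2) Encoding.* Send $N$ frames, each with its own message vector $\theta$, in $N+n-1$ channel uses. Layer $\ell$ of frame $p$ is sent at time $p+n-\ell$, and its noise vector $w_\ell$ consists of the layer-$\ell$ digits of that time. Thus the frame's $w_{\ell+1},\dots,w_n$ are known when its $x_\ell$ is formed. A layer carrying no frame has $x_\ell=0$. Antenna $j$ sends

$$X_j=\sum_{\ell:\,j\le\nu_\ell}A_{\ell-1}J_\ell(x_{\ell,j}).$$

Every term has $u_{\ell-1}<a_j$, so $|X_j|\le P^{a_j/2}$ for large $P$.

*3) Sending the shifts.* The list of all shifts has at most $P^{\epsilon\eta nr(N+n)}$ possible values. Uniform amplitude modulation on antenna 1 conveys one of $\lceil P^{(a_1-b_1)/4}\rceil$ values to all receivers with error probability $o(1)$. The list is therefore sent in at most $c\epsilon(N+n)+1$ further uses, where $c=4\eta nr/(a_1-b_1)$.

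*4) Decoding.* By (a), at a good use and for every $\ell$,

$$Y_k=\sum_{\ell'\le\ell}A_{\ell'-1}\Big(J_{\ell'}(y_{\ell',k})+\sum_{i\le\rho_{\ell'}}v_{ki}\tau_{\ell',i}\Big)+\Delta_{\ell,k},$$

where $|\Delta_{\ell,k}|\le\big(n\sum_j|h_{kj}|+\sum_i|v_{ki}|\big)A_\ell$. Given the shifts and $y_{1,k},\dots,y_{\ell-1,k}$, receiver $k$ knows $J_\ell(y_{\ell,k})$ to within $O(\delta)$. By (b), this determines $y_{\ell,k}$ for large $P$. The receiver thus recovers all its layered outputs and applies the decoder of Problem 2.

*5) Rates.* The length of this block is bounded independently of $P$, and its error probability is $o(1)$ for every message. Repeat the block, using independent uniform random outer codebooks for the users. By Fano's inequality, the mutual information between the block message of user $k$ and its estimate is at least

$$(1-o(1))ND_kE\log|\mathcal A|-\log 2,$$

and the outer code achieves this amount per block. Since $E\log|\mathcal A|=\frac{\eta}{2(1+2\epsilon)}\log P+O(1)$, user $k$ obtains at least

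$$\frac{N\eta D_k}{(1+2\epsilon)\big((1+c\epsilon)(N+n)+1\big)}$$

degrees of freedom. Let $N\to\infty$ and then $\epsilon\to0$. ∎

## V. A Solution to the Feedback BC DoF Problem

The converses use the cut-set bound, which remains valid with feedback. If the noise covariance $\Sigma_S$ at the receivers in $S$ is nonsingular, then

$$\sum_{k\in S}R_k\le\max_Q\ \frac12\log\frac{\det(\Sigma_S+H_SQH_S^T)}{\det\Sigma_S}, \tag{3}$$

where $Q$ ranges over the admissible input covariances. For $1\le s\le r$, define

$$f(s)=\sum_{j=1}^{\min(M,s)}[a_j-b_{s+1-j}]^+ .$$

**Proposition 3.** Suppose that the entries of $H$ and $V$ are algebraically independent over $\mathbb Q$, as is true for almost every $(H,V)$. Then

$$\mathcal D=\Big\{d\ge0:\ \sum_{k\in S}d_k\le f(|S|)\ \text{ whenever }1\le|S|\le r\Big\}, \tag{4}$$

and the pre-log is $K\min_{1\le s\le r}f(s)/s$.

*Proof.* Let $|S|=s\le r$. Every admissible $Q$ satisfies $Q\preceq M\operatorname{diag}(P^{a_j})$. By the Cauchy–Binet formula, the denominator in (3) has order $P^{b_1+\dots+b_s}$. The numerator is $O(P^e)$, where $e$ is the sum of the $s$ largest numbers among the $a_j$ and $b_i$. Since $a_j-b_{s+1-j}$ is nonincreasing in $j$, we have $e=b_1+\dots+b_s+f(s)$. Hence $\sum_{k\in S}R_k\le\frac12f(s)\log P+O(1)$, which proves the converse.

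If $a_1\le b_1$, then $f(1)=0$ and nothing remains to prove. Otherwise let $d$ satisfy (4), and put $D_k=[\lfloor d_k/\eta-2M\rfloor]^+$. We verify (2) for large $n$. Its right side is monotone in $S$, so it suffices to consider nonempty $S$ on which every $D_k$ is positive.

For $s=|S|\le r$,

$$\min\{\mu_\ell,[s-\rho_\ell]^+\}=\#\{j\le\min(M,s):\ a_j>u_{\ell-1},\ u_\ell>b_{s+1-j}\}.$$

Once $u_n\le b_r$, index $j$ is counted in at least $[a_j-b_{s+1-j}]^+/\eta-2$ layers. The right side of (2) is therefore at least $f(s)/\eta-2M\ge\sum_{k\in S}D_k$. For $s>r$, every layer with $u_{\ell-1}<a_1$ contributes at least one, so (2) holds for large $n$.

Lemma 1 and Propositions 1 and 2 give $\eta(D_1,\dots,D_K)\in\mathcal D$. Letting $\eta\to0$ gives $d\in\mathcal D$. Finally, (4) is convex and symmetric, so $\sum_kd_k$ is maximized at equal $d_k$. ∎

For one antenna, the noise covariance need not be generic.

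**Proposition 4.** Consider the fixed-noise case with $M=1$ and any $\Sigma$ with positive diagonal. Suppose that $h_1,\dots,h_K$ are linearly independent over the field generated by the entries of $\Sigma$, as is true for almost every $h$. Then

$$\mathcal D=\Big\{d\ge0:\ \sum_{k\in S}d_k\le1\ \text{ whenever }\Sigma_S\text{ is nonsingular}\Big\}, \tag{5}$$

and the pre-log is

$$\gamma=\max_{S\ne\emptyset}\frac{|S|}{\operatorname{rank}\Sigma_S}.$$

*Proof.* The converse is (3). Let $d$ satisfy (5), number the users so that $d_1\ge\dots\ge d_K$, and take $k_1,\dots,k_r$ as in Lemma 3. These rows of $V$ are independent, so $\sum_id_{k_i}\le1$. Lemma 3 thus applies to $D_k=[\lfloor d_k/\eta-2\rfloor]^+$. Propositions 1 and 2, with $\eta\to0$, give $d\in\mathcal D$.

The indicator vector of $S$ divided by $\operatorname{rank}\Sigma_S$ satisfies (5), so the pre-log is at least $\gamma$. For the reverse inequality, let $S_x=\{k:d_k>x\}$. By the echelon form, $\operatorname{rank}\Sigma_{S_x}=\#\{i:d_{k_i}>x\}$. Hence

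$$\sum_kd_k=\int_0^\infty|S_x|\,dx\le\gamma\int_0^\infty\operatorname{rank}\Sigma_{S_x}\,dx=\gamma\sum_id_{k_i}\le\gamma .\qquad∎$$

**Remark 3.** Some condition on $h$ is necessary. If $h\ne0$ lies in the column space of $\Sigma$, even fully cooperating receivers have pre-log one.

When $\Sigma$ is nonsingular, $\gamma=1$ and the constant term is what matters. The next result was proved in [6] for $K=2$, and in [7] for the symmetric channel with independent noises.

**Proposition 5.** In the fixed-noise case with $M=1$, nonsingular $\Sigma$, and all $h_k\ne0$,

$$C_{\rm sum}(P)=\tfrac12\log\big(P\,h^T\Sigma^{-1}h\big)+o(1).$$

*Proof.* See Appendix C. ∎

Following [8], a code is *linear-feedback* if each input is an arbitrary function of the messages plus a linear combination of past outputs. Its decoders are unrestricted.

**Proposition 6.** Consider the fixed-noise case with $M=1$, $\Sigma=VV^T$, and all $h_k\ne0$. Let $p_k\in\mathbb R^r$ be the $k$th row of $V$ divided by $h_k$. If a real polynomial $\phi$ of degree $q$ satisfies $\phi(0)=1$ and $\phi(p_k)=0$ for all $k$, then linear-feedback codes have sum rate at most $\frac q2\log P+O(1)$.

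*Proof.* See Appendix D. ∎

## VI. Examples

**Example 1.** In the fixed-noise case, $f(s)=\min(M,s)$, so the generic pre-log is $K\min\{1,M/r\}$. For $M=1$ this is $K/r$, compared with the upper bound $K-r+1$ of [7].

If $\binom{q+r}{r}>K$, polynomials of degree at most $q$ can take arbitrary values at the origin and at $K$ generic points. Proposition 6 then limits linear-feedback codes to pre-log $\lceil(r!K)^{1/r}\rceil$. For $r=2$ they achieve $O(\sqrt K)$, while the optimum is $K/2$.

**Example 2.** Let $M=1$, with power $P$, $q<K$ unit-power interferers, generic gains, and independent thermal noises of variance $P^{-\beta}$, $\beta\ge0$. Complete the interferer gains to a generic square matrix $V$. This is model (1) with $b_i=0$ for $i\le q$ and $b_i=-\beta$ otherwise.

By Proposition 3, $d\in\mathcal D$ exactly when any $q$ of the $d_k$ sum to at most $1$ and all of them sum to at most $1+\beta$. The pre-log is $\min\{K/q,1+\beta\}$. The case $K=2$, $q=1$ agrees with [6].

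**Example 3.** Let $\Sigma=VV^T$, where $V$ has rows $(1,1),(1,2),(2,3),(1,4),(2,5)$, and let

$$h=(\sqrt2,\sqrt5,\sqrt{13},\sqrt{17},\sqrt{29})^T .$$

All five receivers have the same signal-to-noise ratio. The $h_k$ are linearly independent over $\mathbb Q$, and no two rows are parallel, so Proposition 4 gives pre-log $5/2$. The $p_k$ lie on the unit circle, so $\phi(p)=1-\|p\|^2$ limits linear-feedback codes to $2$.

More generally, let $V$ have algebraically independent entries, with $2\le r\le K$, and let $h_k$ be the norm of its $k$th row. The $h_k^2$ are distinct irreducible polynomials over $\mathbb Q$ in those entries. Their square roots are therefore linearly independent over the field the entries generate. The pre-log is $K/r$, while linear-feedback codes achieve at most $2$.

## VII. Conclusions

Transposition turns the correlated noise of a feedback BC into interference constraints on a MAC. Solving that MAC over a field shows that the cut-set bound gives the DoF region for almost all gains, at every noise rank. The exceptional gains and receivers with several antennas remain open. Our $o(\log P)$ terms depend on the gains, and we do not claim a constant gap to capacity.

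## Appendix

### A. Proof of Lemma 4

Add the identity form to the list. Let $z_1,\dots,z_p$ be a transcendence basis of $\mathbb F$, possibly empty, and let $\omega_1,\dots,\omega_q$ be a basis of $\mathbb F$ over $\mathbb Q(z)$. Define $\mathcal A(L,Q)$ as the set of sums $\sum_i\phi_i\omega_i$, where $\phi_i\in\mathbb Z[z]$ has degree less than $L$ in each variable and coefficients in $[-Q,Q]$. Its size is $(2Q+1)^{qL^p}$.

Multiplication by a coefficient of one of the forms is given by a matrix over $\mathbb Q(z)$. Let $\Delta\in\mathbb Z[z]$ be a common denominator of these matrices. There is then an integer $c$, independent of $L$ and $Q$, such that each form maps arguments in $\mathcal A=\mathcal A(L,Q)$ into $\mathcal B=\Delta^{-1}\mathcal A(L+c,cQ)$. Moreover,

$$|\mathcal B-\mathcal B|\le(4cQ+1)^{q(L+c)^p}.$$

This is at most $|\mathcal A|^{1+\epsilon}$ for large $L$ and $Q$. ∎

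### B. Proof of Lemma 5

Let $\mathbb F_\ell$ be the domain of $\sigma_\ell$. Both $\mathbb F$ and $\sigma_\ell(\mathbb F_\ell)$ are countable. We can therefore send a basis of $\mathbb F$ over $\mathbb F_\ell$ to real numbers that are linearly independent over $\sigma_\ell(\mathbb F_\ell)$. This defines an additive injection $\iota:\mathbb F\to\mathbb R$ with $\iota(gx)=\sigma_\ell(g)\iota(x)$ for $g\in\mathbb F_\ell$.

Let $B$ be the largest value of $|\iota|$ on $\mathcal B$, and $B_0$ its smallest nonzero value on $\mathcal B-\mathcal B$. Neither depends on $P$. Put

$$J_\ell(x)=\sum_{e=1}^E\alpha_e\,\iota(x_e),$$

with the $\alpha_e$ independent and uniform on $[0,1/(EB)]$. Then (a) and the first part of (b) hold.

For nonzero $x\in(\mathcal B-\mathcal B)^E$, condition on all the $\alpha_e$ except one with $x_e\ne0$. This gives $\Pr(|J_\ell(x)|<t)\le2tEB/B_0$. There are at most $|\mathcal A|^{(1+\epsilon)E}\le\delta^{-(1+\epsilon)/(1+2\epsilon)}$ such $x$. The second part of (b) therefore fails with probability

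$$O\big(E\,\delta^{\epsilon/(1+2\epsilon)-\epsilon/2}\big)=o(1).$$

Fix $\alpha_e$ for which it holds.

For (c), take at most $3/\delta$ grid points in $[-1,1]$, so that every point of the interval is within $\delta/2$ of one of them. Let $\tau$ be uniform on $[-3,3]$. By (b), a given grid point lies within $\delta/2$ of $J_\ell(\mathcal A^E)+\tau$ with probability $\delta|\mathcal A|^E/6$. By the union bound,

$$\Big\lceil\frac{6\ln(4/\delta)}{\delta|\mathcal A|^E}\Big\rceil$$

independent shifts cover all grid points with positive probability. Since $|\mathcal A|^E\ge\delta^{-1/(1+2\epsilon)}/|\mathcal A|$, this number is at most $\delta^{-2\epsilon}$ for large $P$. ∎

### C. Proof of Proposition 5

The converse is (3). For achievability, scale the outputs so that $h=\mathbf 1$. Choose $\lambda\in\mathbb R^K$ with $\sum_k\lambda_k=1$ and no nonempty subsum equal to zero. Such vectors are dense in that hyperplane, so $\lambda^T\Sigma\lambda$ can be made arbitrarily close to $1/(\mathbf 1^T\Sigma^{-1}\mathbf 1)$.

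The $K-1$ homogeneous equations

$$\sum_k\lambda_kc_k^{\,e}=0,\qquad e=1,\dots,K-1,$$

have a nonzero solution $c\in\mathbb C^K$. Its entries are distinct and nonzero. Otherwise they would take between one and $K-1$ distinct nonzero values, and a Vandermonde system would force the corresponding subsums of $\lambda$ to vanish. Let $L_k$ be the Lagrange polynomials on the nodes $c_k$. The equations give $L_k(0)=\lambda_k$.

For small $\epsilon>0$, put $z_k=\epsilon c_k$ and $F_k(z)=-(z/z_k)L_k(z/\epsilon)$. Then $F_k(0)=0$, $F_k(z_k)=-1$, and $F_k(z_j)=0$ for $j\ne k$. The coefficient of $z^K$ in $F_k$ is $(-1)^K\lambda_k/(z_1\cdots z_K)$, and all others are $O(\epsilon^{1-K})$.

We use these filters in a code of the type in [4], [17]. Combine pairs of real channel uses into complex ones, and let $Z_k(z)=\sum_{t\ge0}Z_{k,t}z^t$ be the noise series of receiver $k$. Represent message $k$ by a grid point $\theta_k$ in the unit square, and send the first $T$ coefficients of

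$$X(z)=\sum_k\theta_kL_k(z/\epsilon)+\sum_kF_k(z)Z_k(z).$$

This is causal because $F_k(0)=0$. As $T\to\infty$, the power per real use tends to

$$(1+O(\epsilon^2))\,\frac{\lambda^T\Sigma\lambda}{|z_1\cdots z_K|^2}.$$

Since $X(z_k)+Z_k(z_k)=\theta_k$, the statistic $\sum_{t<T}z_k^tY_{k,t}$ estimates $\theta_k$ with mean square error $O(|z_k|^{2T})$. Every rate below $-\log|z_k|$ per real use is therefore achievable. Choosing $\epsilon$ to meet the power constraint gives sum rate $\frac12\log(P/\lambda^T\Sigma\lambda)+o(1)$. ∎

### D. Proof of Proposition 6

Let $P\ge1$, and write the noise as $V\xi_t$ with $\xi_t$ white. A linear-feedback code of length $T$ has input vector $\theta+\sum_iB_i\xi_i$. Here $\theta$ depends only on the messages, $\xi_i\in\mathbb R^T$ is the $i$th noise sequence, the $B_i$ are strictly lower triangular, and

$$E\|\theta\|^2+\sum_i\|B_i\|_F^2\le TP.$$

After scaling, receiver $k$ sees $\theta$ in independent Gaussian noise of covariance $N_k=L_kL_k^T$, where

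$$L_k=[B_1+p_{k1}I\ \ \cdots\ \ B_r+p_{kr}I].$$

We construct a single covariance below all the $N_k$.

Fix an order of the factors in each monomial of $\phi$, and let $\Phi=\phi(-B_1,\dots,-B_r)$. This matrix is unit lower triangular. Telescoping each monomial against its value at $p_k$, and using $\phi(p_k)=0$, gives $\Phi=L_k\Psi_k$. Each block of $\Psi_k$ is a linear combination of products of at most $q-1$ of the $B_i$, with coefficients independent of $T$ and $P$.

Put $\tilde B_i=B_i/\sqrt P$, $S_0=I$, and $S_e=I+\sum_i\tilde B_i^TS_{e-1}\tilde B_i$. Then $S_e$ is the sum of $W^TW$ over all products $W$ of at most $e$ of the $\tilde B_i$. By the Cauchy–Schwarz inequality, for some constant $c$ and all $k$,

$$\Psi_k^T\Psi_k\preceq\Omega:=cP^{q-1}S_{q-1}.$$

Hence $N_0:=\Phi\Omega^{-1}\Phi^T\preceq N_k$ for every $k$.

For any $S\succeq I$ and any matrix $B$ of compatible size,

$$\det(I+B^TSB)=\det S\,\det(S^{-1}+BB^T)\le\det S\,\det(I+B^TB).$$

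Apply this with $S=I_r\otimes S_{e-1}$ and $B$ the stack of the $\tilde B_i$. Since $\|B\|_F^2\le T$, we obtain $\det S_e\le2^T(\det S_{e-1})^r$. Therefore

$$\log\det N_0\ge-T\big((q-1)\log P+O(1)\big).$$

Let $z_0\sim\mathcal N(0,N_0)$ be independent of the messages. Every receiver's observation is a stochastically degraded version of $\theta+z_0$. Since the messages are independent, their mutual informations with the respective observations sum to at most

$$I(\theta;\theta+z_0)\le\frac T2\log\frac{E\|\theta\|^2+\operatorname{tr}N_1}{T}-\frac12\log\det N_0\le T\Big(\frac q2\log P+O(1)\Big).$$

Fano's inequality completes the proof. ∎
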